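# Ramsey Numbers of Sparse Graphs with a Dense Core via Clique Counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős conjectured that graphs with $m$ edges have Ramsey number $2^{O(\sqrt m)}$, and Burr and Erdős conjectured that graphs of bounded degeneracy have linear Ramsey numbers. Both statements are now theorems. Here we prove a single bound that contains them both: for any fixed number of colors, an $n$-vertex union of a $d$-degenerate graph and a graph with $m$ edges has Ramsey number at most $2^{O(\sqrt m+d^2)}n$. More generally, we bound the Ramsey number of an arbitrary graph in terms of the densities of its subgraphs at different scales. As a consequence, graphs of Euler genus $g$ have Ramsey number at most $2^{O(\sqrt g)}n$, and graphs with crossing number $c$ have Ramsey number at most $2^{O(c^{1/4})}n$. These are the bounds predicted by a conjecture of Sudakov. The exponents are the square roots of those previously known, and for three or more colors they are optimal. Finally, we show that two colors behave differently: the Ramsey number of a graph of Euler genus $g$ is then at most $g^{O(\log g)}n+2^{O(\sqrt g)}$.

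## 1. Introduction

The Ramsey number $r_q(H)$ of a graph $H$ is the least $N$ such that every coloring of the edges of $K_N$ with $q$ colors contains a monochromatic copy of $H$. It is exponential in the number of vertices when $H$ is complete (Erdős and Szekeres, 1935; Erdős, 1947), and much of graph Ramsey theory asks how much smaller it becomes when $H$ is sparse. This paper treats graphs that are sparse at large scales but may be dense at small scales.

Two measures of sparsity have been studied in depth. The first is the number of edges. Sudakov (2011) proved Erdős's conjecture that $r_2(H)\le 2^{O(\sqrt m)}$ when $H$ has $m$ edges and no isolated vertices, and Draganić and Sudakov (2026) recently extended this to any number of colors. The second is degeneracy. Lee (2017) proved the conjecture of Burr and Erdős (1975) that $d$-degenerate graphs on $n$ vertices have Ramsey number $O_d(n)$, and Chen and Lin (2026) improved the bound to $2^{O(d^2)}n$. A conjecture of Sudakov (see Conlon, Fox, and Sudakov, 2015) predicts that the truth is $2^{O(d)}n$.

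Graphs on surfaces are a natural test case. Chen and Schelp (1993) showed that planar graphs have linear Ramsey numbers, and the work of Rödl and Thomas (1997) gives the same for every fixed surface, which leaves the problem of how the constant depends on the surface. A graph of Euler genus $g$ has degeneracy $O(\sqrt g)$, so the conjecture predicts $2^{O(\sqrt g)}n$, while the theorem of Chen and Lin gives $2^{O(g)}n$. The bounds in terms of the number of edges or the maximum degree do not help, since neither quantity is bounded in terms of $g$. We prove the predicted bound for every fixed number of colors, and we show that it is optimal for three or more colors.

The only property of surfaces that this requires is that large subgraphs have small average degree. We therefore record, for each dyadic scale, the largest average degree of a subgraph of that size, and we prove a bound for all graphs in terms of this *density profile*. The profile splits $H$ into a small *core* and a *tail* of small degeneracy. The cost of the core is the sum of its densities over all scales, and for genus, crossing number, and number of edges this sum is dominated by its largest term.

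One cannot simply embed the two parts separately. They must receive the same color, and each vertex of the tail may have several neighbors in the core. One could place the core on a monochromatic clique and look for the tail in its common neighborhood, but the core of a graph of genus $g$ can have order $g$ vertices, so this again costs $2^{O(g)}$. Instead we let one random clique of order $O(\sqrt g)$ guide the embedding of both parts. We embed the core in such a way that the images of any few vertices are spread out, and this is all that the analysis of the tail needs to know about it.

For two colors there is a further phenomenon. With three colors, a single dense spot in $H$ multiplies the Ramsey number by $2^{\Omega(\sqrt g)}$, however large $n$ is. With two colors we prove that the exponential term is additive, and that the factor in front of $n$ is at most quasi-polynomial in $g$.

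Section 2 contains the definitions and states our results. In Appendix A we collect three lemmas, which we use in Appendix B to prove the embedding theorem. In Appendix C we derive the bounds for particular classes of graphs and the matching lower bounds, and in Appendix D we prove the two-color theorem.

**Remark 1** The idea of embedding a graph in rounds along an ordered clique is due to Draganić and Sudakov (2026), who use it for graphs of bounded maximum degree. Our treatment of the tail follows the random greedy method of Lee (2017), and Chen and Lin (2026) also start from ratios of clique densities in their bound for degenerate graphs. Our contribution is a randomized, multiscale form of the first procedure, together with its coupling to the second. All the arguments we need from these papers are proved here. We do not prove Sudakov's conjecture for all graphs: in general our bound has the same order in the exponent as that of Chen and Lin.

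## 2. Definitions and Main Results

All graphs are finite and simple, and copies of a graph need not be induced. Implied constants are absolute unless a subscript indicates otherwise.

### 2.1 Graph-theoretic Preliminaries

A graph is *$d$-degenerate* if each of its nonempty subgraphs has a vertex of degree at most $d$. For a tuple $x$ of vertices of a graph $G$, we write $\Gamma(x)$ for the set of their common neighbors, with $\Gamma(\emptyset)=V(G)$. An *ordered $s$-clique* is a sequence of $s$ pairwise adjacent vertices.

We will use the classical bounds $r_q(K_s)\le q^{qs}$ and $r_2(K_s)>2^{s/2}$, the latter for $s\ge3$.

Having Euler genus at most $g$ is preserved by taking subgraphs and by suppressing vertices of degree two. By Euler's formula, such a graph with $u$ vertices has at most $3u+3g$ edges, and at most $2u+2g$ edges if it is bipartite (Mohar and Thomassen, 2001). The crossing lemma (Ajtai, Chvátal, Newborn, and Szemerédi, 1982; Leighton, 1983) says that a graph with $u$ vertices and $e\ge4u$ edges has crossing number at least $e^3/(64u^2)$.

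### 2.2 Density Profiles and Clique Counts

Our bounds are expressed in terms of the following parameter.

**Definition 2** For a graph $H$ and an integer $j\ge0$, let $a_j$ be the largest average degree of a subgraph of $H$ with more than $2^{j-1}$ and at most $2^j$ vertices, and let $a_j=0$ if there is no such subgraph. We call $(a_j)_{j\ge0}$ the *density profile* of $H$. Define
$$
D(H):=\min\Big\lceil\, \ell+1+d^2+\sum_{j=0}^{\ell}a_j\Big\rceil ,
$$
where the minimum is over all integers $\ell\ge0$ and $d\ge2$ such that $a_j\le d$ for every $j>\ell$.

Note that $D(H)\ge5$. The parameter $\ell$ is the scale at which the core ends and the tail begins.

**Example 3** If $H$ is $d$-degenerate with $d\ge1$, then $a_j\le 2d$ for all $j$, and the choice $\ell=0$ gives $D(H)=O(d^2)$. If $H$ has $m\ge1$ edges, then $a_j\le\min(2^j,4m/2^j)$, and the choice $\ell=\lceil\log_2m\rceil$ gives $D(H)=O(\sqrt m)$.

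The following theorem is our main result.

**Theorem 4** *For every $q\ge2$ and every graph $H$ with $n$ vertices,*
$$
r_q(H)\le q^{1000\,q\,D(H)}\,n .
$$

The coloring is used only to find many cliques in one color. The theorem then follows from a statement about a single host graph.

**Theorem 5** *Let $H$ be a graph with $n$ vertices, let $D=D(H)$, and let $0<\beta\le2^{-D}$. If a graph $G$ has $N\ge\beta^{-40}n$ vertices and at least $(\beta N)^{20D}$ ordered $20D$-cliques, then $G$ contains a copy of $H$.*

Both theorems will be proved in Appendix B. We sample a clique of $G$ and reserve $O(a_j+1)$ of its vertices for the $j$th layer of the core and $O(d^2)$ of them for the tail. These vertices are not meant to be part of the copy. Their role is to lie in the sets from which images are chosen, and a vertex of a random clique is unlikely to lie in a small set. The layers of the core use up their clique vertices one at a time, whereas the layers of the tail share the same ones, which is why the number of layers in the tail does not enter the bound.

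### 2.3 Surfaces and Crossing Numbers

When the density of subgraphs decays like a power of their size, the sum in Definition 2 is controlled by a single scale.

**Proposition 6** *Let $a,b\ge1$ and $0<\alpha\le1$. If every subgraph of $H$ with $u\geq1$ vertices has average degree at most $a+(b/u)^\alpha$, then $D(H)=O_\alpha\big(a^2+b^{\alpha/(1+\alpha)}\big)$.*

**Corollary 7** *Let $H$ be a graph with $n$ vertices, let $q\ge2$, and let $d,m,g,c\ge1$.*

*(i) If $H$ is the union of a $d$-degenerate graph and a graph with $m$ edges, then $r_q(H)\le q^{O(q(\sqrt m+d^2))}\,n$.*

*(ii) If $H$ has Euler genus at most $g$, then $r_q(H)\le q^{O(q\sqrt g)}\,n$.*

*(iii) If $H$ has crossing number at most $c$, then $r_q(H)\le q^{O(qc^{1/4})}\,n$.*

Part (i) contains both the Burr–Erdős conjecture and the multicolor form of Erdős's conjecture. The graphs in (ii) and (iii) have degeneracy $O(\sqrt g)$ and $O(c^{1/4})$, respectively, so these two parts give the bounds that Sudakov's conjecture predicts in terms of $g$ and $c$. The bounds obtained from degeneracy alone are $2^{O_q(g)}n$ and $2^{O_q(\sqrt c)}n$.

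A standard blow-up construction shows that the exponents cannot be improved.

**Proposition 8** *For $3\le t\le n$, let $H_{t,n}$ be the connected $n$-vertex graph obtained from $K_t$ by attaching a path. Then $H_{t,n}$ has Euler genus at most $t^2$ and crossing number at most $t^4$. Furthermore,*
$$
r_2(H_{t,n})>\max\big((t-1)(n-1),\,2^{t/2}\big)
\qquad\text{and}\qquad
r_q(H_{t,n})>\lfloor2^{t/2}\rfloor(n-1)\quad\text{for }q\ge3 .
$$

**Corollary 9** *Fix $q\ge3$. For all sufficiently large $g$ and all $n\ge\sqrt g$, the largest $q$-color Ramsey number of an $n$-vertex graph of Euler genus at most $g$ is $2^{\Theta_q(\sqrt g)}n$. For all sufficiently large $c$ and all $n\ge c^{1/4}$, the corresponding maximum for crossing number at most $c$ is $2^{\Theta_q(c^{1/4})}n$.*

The results of this subsection will be proved in Appendix C.

### 2.4 Two Colors

In the two-color lower bound of Proposition 8 the exponential term is not multiplied by $n$. Our last theorem shows that this reflects a real difference between two and three colors.

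**Theorem 10** *There is a constant $C$ such that for every integer $g\ge2$, every $n$-vertex graph $H$ of Euler genus at most $g$ satisfies*
$$
r_2(H)\le g^{C\log g}\,n+2^{C\sqrt g}.
$$

The theorem will be proved in Appendix D. Either one color is so sparse on a large set that $H$ embeds greedily in the other, or there is a large set in which both colors are dense between all large subsets. In the latter case we use dependent random choice to find a small region in which every copy of the core extends to a copy of $H$, whichever color it has.

**Remark 11** By Proposition 8, the term $2^{C\sqrt g}$ is optimal up to the value of $C$, and the coefficient of $n$ must be at least of order $\sqrt g$. We do not know whether the coefficient can be taken to be polynomial in $g$.

## Appendix A. Layers and Random Cliques

This appendix contains the three lemmas on which the proof of Theorem 5 rests. The first one converts the density profile into a partition of $H$.

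**Lemma 12** *Let $H$ have $n$ vertices, and let $J=\lceil\log_2n\rceil$. There is a partition of $V(H)$ into possibly empty sets $W_0,\dots,W_J$ such that, with $A_j:=W_0\cup\dots\cup W_j$, we have $|A_j|\le2^j$, and each vertex of $W_j$ has at most $2a_j$ neighbors in $A_j$.*

**Proof** Set $A_J=V(H)$, and suppose that $j\ge1$ and $|A_j|\le2^j$. If $|A_j|\le2^{j-1}$, set $A_{j-1}=A_j$. Otherwise $H[A_j]$ has average degree at most $a_j$, and we let $A_{j-1}$ consist of its vertices of degree greater than $2a_j$. By Markov's inequality, $|A_{j-1}|\le2^{j-1}$. Now take $W_j=A_j\setminus A_{j-1}$ and $W_0=A_0$. ∎

Next we choose the order of the clique so that removing vertices from it does not increase the clique density too much.

**Lemma 13** *Let $G$, $N$, $D$, and $\beta$ be as in Theorem 5, and put $\eta=\beta^2$. There is an integer $s\ge10D$ such that a uniformly random ordered $s$-clique $w=(w_1,\dots,w_s)$ of $G$ has the following properties, for every set $P\subseteq\{1,\dots,s\}$ and every $\gamma>0$.*

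*(i) If for each $\tau\in P$ the set $X_\tau\subseteq V(G)$ is determined by $w_{\tau+1},\dots,w_s$ and has size at most $\gamma N$, then*
$$
\mathbb P\big(w_\tau\in X_\tau\text{ for all }\tau\in P\big)\le(\gamma/\eta)^{|P|}.
$$

*(ii) If $P\neq\emptyset$ and the set $L\subseteq V(G)$ is determined by $(w_\tau)_{\tau\notin P}$, then*
$$
\mathbb E\Big[\mathbf 1\{w_\tau\in L\text{ for all }\tau\in P\}\,\big(\gamma N/|L|\big)^{|P|}\Big]\le(\gamma/\eta)^{|P|},
$$
*where the integrand is zero when the indicator is zero.*

**Proof** Let $c_uN^u$ be the number of ordered $u$-cliques in $G$, with $c_0=1$. Choose $s\in\{0,\dots,20D\}$ to maximize $c_s\eta^{-s}$. Then
$$
\beta^{-2s}\ge c_s\eta^{-s}\ge c_{20D}\,\eta^{-20D}\ge\beta^{-20D},
$$
so $c_s>0$ and $s\ge10D$. Maximality also gives $c_{s-u}\le\eta^{-u}c_s$ for $0\le u\le s$.

Let $u=|P|$. There are at most $c_{s-u}N^{s-u}$ choices for the entries of $w$ outside $P$. In (i), we then choose the entries in $P$ in decreasing order of position, and each has at most $\gamma N$ possible values. In (ii), there are at most $|L|^u$ ways to choose them, and each contributes $(\gamma N/|L|)^u$. In both cases, dividing by $c_sN^s$ gives at most $\gamma^uc_{s-u}/c_s\le(\gamma/\eta)^u$. ∎

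The last lemma controls the joint law of a few images under a random greedy embedding, even when the order in which the vertices are treated is adaptive.

**Lemma 14** *Consider a random process in each step of which one new vertex $v$ of $H$ receives an image $\phi(v)\in V(G)$. The process may stop before all vertices have been treated. Suppose that $v$ and a number $\omega(v)\ge1$ are determined by the earlier steps, and that the conditional probability of $\phi(v)=x$ is at most $\omega(v)f_v(x)$, where the functions $f_v\ge0$ are fixed. Then for every $Q\subseteq V(H)$ and $x\in V(G)^Q$,*
$$
\mathbb E\prod_{v\in Q}\frac{\mathbf 1\{\phi(v)=x_v\}}{\omega(v)}\le\prod_{v\in Q}f_v(x_v),
$$
*where a vertex that never receives an image contributes a factor of zero on the left.*

**Proof** At any time, multiply the factors $\mathbf 1\{\phi(v)=x_v\}/\omega(v)$ for the treated vertices of $Q$ and the factors $f_v(x_v)$ for the untreated ones. This product is a non-negative supermartingale. Its initial value is the right side, and its final value is at least the product on the left. ∎

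## Appendix B. Embedding the Core and the Tail

In this appendix we prove Theorems 5 and 4. We describe a random process that tries to embed $H$ in $G$, and we show that it succeeds with positive probability.

Fix $\ell$ and $d$ attaining the minimum in Definition 2, and take the partition from Lemma 12. We may assume $\ell\le J$, since $a_j=0$ for $j>J$. The *core* is $A_\ell$, and the *tail* is $V(H)\setminus A_\ell$. Put
$$
k=2d,\qquad \eta=\beta^2,\qquad\theta=\eta^4,\qquad b_j=\lfloor2a_j\rfloor+1\quad(0\le j\le\ell).
$$
We will use the following consequences of the hypotheses:
$$
\eta\le2^{-2D}\le2^{-10},\qquad 2^{b_j}\le\eta^{-1},\qquad 4\le k<D,\qquad N\ge\theta^{-5}n\ge2^{40D}n. \tag{1}
$$

Let $w$ be the random clique from Lemma 13. Starting from position $1$, mark off consecutive intervals of positions $I_0,\dots,I_\ell$ with $|I_j|=4b_j$, followed by intervals $P_0,\dots,P_k$ of length $2k$ each. Their total length is at most
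$$
8\sum_{j\le\ell}a_j+4(\ell+1)+10d^2\le10D\le s,
$$
so they fit.

**The core.** We treat $W_0,\dots,W_\ell$ in this order. The layer $W_j$ has one round for each $\tau\in I_j$, in increasing order of $\tau$. At the start of round $\tau$, the *candidate set* of an unembedded vertex $v\in W_j$ is
$$
C_\tau(v):=\Gamma(w_{\tau+1},\dots,w_s)\cap\Gamma\big(\phi(z):z\text{ is an embedded neighbor of }v\big),
$$
and $v$ is *active* if $|C_\tau(v)|\ge\theta N$. Choose a maximal independent set of active vertices by some fixed rule. Map its members one at a time, each to a uniformly random unused vertex of its candidate set. If a vertex of $W_j$ is still unembedded after the last round of $I_j$, we call it *stuck* and stop the process.

The map constructed in this way is injective and preserves edges. Since $n\le\theta N/2$, each image is uniform on a set of size at least $\theta N/2$. Thus Lemma 14 applies, conditionally on $w$, with
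$$
\omega(v)=1\quad\text{and}\quad f_v(x)=\frac2{\theta N}\qquad\text{for $v$ in the core.} \tag{2}
$$
An image chosen in round $\tau$ is adjacent to $w_{\tau+1},\dots,w_s$. Because $w$ is a clique, it follows that $w_\tau\in C_\tau(v)$ for every candidate set in round $\tau$.

**Lemma 15** *The probability that some vertex of the core is stuck is at most $1/32$.*

**Proof** Fix $j\le\ell$ and $v\in W_j$, and write $b=b_j$. For a tuple $x$ of at most $b$ vertices of $G$ and a position $\tau\in I_j$, consider the sets $\Gamma(w_{\tau+1},\dots,w_s)\cap\Gamma(x')$, where $x'$ ranges over the subtuples of $x$. Let $X_\tau(x)$ be the union of those that have fewer than $\theta N$ elements. By (1),
$$
|X_\tau(x)|\le2^b\theta N\le(\theta/\eta)N .
$$
Call $x$ *bad* if $w_\tau\in X_\tau(x)$ for at least $3b$ positions $\tau\in I_j$. This property depends only on $x$ and $w$. By Lemma 13(i) and a union bound over the sets of $3b$ positions, each fixed $x$ is bad with probability at most
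$$
2^{4b}\big(\theta/\eta^2\big)^{3b}=\big(16\,\theta^3/\eta^6\big)^b .
$$

Suppose that $v$ is stuck. In each round in which $v$ was active, one of its neighbors was embedded, by maximality of the independent set. Since $v$ has fewer than $b$ neighbors in $A_j$, it was inactive in at least $3b$ rounds. Let $Q$ be the set of its neighbors that were embedded. In each inactive round $\tau$ we have $w_\tau\in C_\tau(v)\subseteq X_\tau(\phi|_Q)$, so the tuple $\phi|_Q$ is bad.

Now apply Lemma 14 conditionally on $w$, sum over the subsets $Q$ of the neighborhood of $v$ in $A_j$ and over the bad tuples $x\in V(G)^Q$, and then average over $w$. This gives
$$
\mathbb P(v\text{ is stuck})\le\sum_Q\Big(\frac2\theta\Big)^{|Q|}\Big(\frac{16\,\theta^3}{\eta^6}\Big)^b
\le\Big(\frac{48\,\theta^2}{\eta^6}\Big)^b=(48\eta^2)^b\le\eta .
$$
The core has at most $2^\ell$ vertices, and $2^\ell\eta\le2^{-D}\le1/32$. ∎

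**The tail.** For $j>\ell$, each vertex of $W_j$ has at most $k$ neighbors in $A_j$. Coloring greedily in increasing order of layers, we obtain a proper coloring of the tail with colors $0,\dots,k$. Let $W_{j,i}$ be the set of vertices of color $i$ in $W_j$. We treat these *classes* in lexicographic order of $(j,i)$. The *parents* of $y\in W_{j,i}$ are its neighbors in the core and in earlier classes. There are at most $k$ of them, and every edge that meets the tail joins a vertex to one of its parents.

To keep the images of different classes apart, we choose disjoint sets $V_{j,i}\subseteq V(G)$ before the process starts. Each vertex of $G$ is placed in $V_{j,i}$ with probability
$$
p_j:=\frac{2^{-(J-j)/4}}{7(k+1)},
$$
independently of the other vertices and of $w$. These probabilities sum to less than one, and with the remaining probability the vertex is placed in none of the sets. Since $2^J\le2n\le N$ and $k+1\le D$,
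$$
p_j\ge\frac{N^{-1/4}}{7D}. \tag{3}
$$

For a color $i$ and a tuple $x$ of vertices of $G$, define
$$
L_i(x):=\Gamma(x)\cap\Gamma\Big(w_\tau:\tau\in\bigcup_{i'\ne i}P_{i'}\Big).
$$
We say that a class is *reached* if the core and all earlier classes have been embedded. When $W_{j,i}$ is reached, for each $y\in W_{j,i}$ we let $L(y):=L_i(x)$, where $x$ lists the images of the parents of $y$. The image of $y$ will be chosen in $L(y)$. We claim that
$$
w_\tau\in L(y)\qquad\text{for all }\tau\in P_i. \tag{4}
$$
Indeed, the images of core vertices are adjacent to all entries of $w$ beyond $I_\ell$. A parent in the tail has a color $i'\ne i$, so its image lies in a set $L_{i'}(\cdot)$ and is adjacent to the entries in $P_i$. Finally, those entries are adjacent to all other entries of $w$.

In particular $L(y)$ is nonempty, and we define
$$
\omega(y):=\max\big(1,\ \theta N/|L(y)|\big).
$$
We set $\omega(y)=1$ if the class of $y$ is never reached. When $W_{j,i}$ is reached, we check the following conditions, and we stop the process if one of them fails:

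(a) $|L(y)|\ge\sqrt N$ for all $y\in W_{j,i}$,

(b) $|L(y)\cap V_{j,i}|\ge p_j|L(y)|/2$ for all $y\in W_{j,i}$, and

(c) $\sum_{y\in W_{j,i}}\omega(y)\le p_j\theta N/8$.

If all three hold, we treat the vertices of the class in decreasing order of $\omega$, and map each $y$ to a uniformly random unused vertex of $L(y)\cap V_{j,i}$.

To see that there is room, let $M=|L(y)\cap V_{j,i}|$. By (b), we have $M\ge p_j\theta N/(2\omega(y))$. If $y$ is the $u$th vertex of its class, then $u\,\omega(y)\le p_j\theta N/8$ by (c), so $u\le M/4$. Moreover, (a), (b), (1), and (3) give $M\ge N^{1/4}/(14D)\ge2^{\ell+2}$. The only used vertices in $V_{j,i}$ are images of the core and of the first $u-1$ vertices of the class, so at least $M/2$ choices remain.

Consequently, conditionally on $w$ and the sets $V_{j,i}$, Lemma 14 applies to the whole process, with (2) for the core and with
$$
f_y(x)=\frac{4\cdot\mathbf 1\{x\in V_{j,i}\}}{p_j\theta N}\qquad\text{for }y\in W_{j,i}. \tag{5}
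$$
The next lemma is where the two parts of the embedding meet. Expectations are over all the randomness.

**Lemma 16** *Every vertex $y$ of $H$ satisfies $\mathbb E[\omega(y)^k]\le2$.*

**Proof** This is trivial for the core, and we proceed by induction on the classes. Let $y\in W_{j,i}$, let $Q$ be its set of parents, and put
$$
Y:=\omega(y)^k\,\mathbf 1\{\omega(y)>1\},\qquad Z:=\prod_{z\in Q}\omega(z).
$$
Since $|Q|\le k$, Hölder's inequality and the induction hypothesis give $\mathbb E Z\le2$.

For $x\in V(G)^Q$, define
$$
F(w,x):=\mathbf 1\{w_\tau\in L_i(x)\text{ for all }\tau\in P_i\}\,\big(\theta N/|L_i(x)|\big)^{2k}.
$$
The set $L_i(x)$ is determined by $x$ and the entries of $w$ outside $P_i$, and $|P_i|=2k$. Hence $\mathbb E F(w,x)\le(\theta/\eta)^{2k}$ by Lemma 13(ii).

If $Y>0$, then all parents of $y$ have been embedded, their images are distinct, and $Y^2=F(w,\phi|_Q)$ by (4). Applying Lemma 14 conditionally on $w$ and the sets $V_{j',i'}$, and then averaging, we obtain
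$$
\mathbb E\big[Y^2/Z\big]\le\sum_x\mathbb E\Big[F(w,x)\prod_{z\in Q}f_z(x_z)\Big],
$$
where the sum is over tuples $x\in V(G)^Q$ with distinct entries. For such a tuple, the factors $F(w,x)$ and $f_z(x_z)$ are independent, and $\mathbb Ef_z(x_z)\le4/(\theta N)$ by (2) and (5). Therefore
$$
\mathbb E\big[Y^2/Z\big]\le\Big(\frac4\theta\Big)^k\Big(\frac\theta\eta\Big)^{2k}=(4\eta^2)^k\le\frac12 .
$$
By the Cauchy–Schwarz inequality, $(\mathbb EY)^2\le\mathbb E[Y^2/Z]\cdot\mathbb EZ\le1$. The lemma follows because $\omega(y)^k\le1+Y$. ∎

**Proof of Theorem 5** If the process does not stop, it produces a copy of $H$. By Lemma 15, it stops in the core with probability at most $1/32$. We now bound the probability that it stops because of each of (a), (b), and (c).

If (a) fails for $y$, then $\omega(y)>\theta\sqrt N$. Since $k\ge4$, Lemma 16 and Markov's inequality show that this happens for some $y$ with probability at most $2n/(\theta^4N^2)$, which is less than $1/8$ by (1).

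Suppose that (a) holds but (b) fails. Then some set $L_i(x)$ of size at least $\sqrt N$, where $x$ has at most $k$ entries, meets some $V_{j,i}$ in less than half the expected number of vertices. Given $w$, there are at most $(k+1)(J+1)(N+1)^k$ choices of $i$, $j$, and $x$. By Chernoff's inequality and (3), each of them has probability at most $\exp(-N^{1/4}/(56D))$. Since $k<D\le(\log_2N)/40$ and $N\ge2^{200}$, the total is less than $1/8$.

Finally, $\mathbb E\,\omega(y)\le2$ for every $y$. By Markov's inequality, (c) fails for some class with probability at most
$$
\sum_{j=\ell+1}^J\frac{16\,|W_j|}{p_j\theta N}\le\frac{112D}{\theta N}\sum_{j\le J}2^j\,2^{(J-j)/4}\le\frac{560Dn}{\theta N}\le560D\theta^4<\frac18 .
$$
The four probabilities sum to less than one, so the process succeeds with positive probability. ∎

**Proof of Theorem 4** Let $D=D(H)$, $S=20D$, $R=q^{qS}$, and $\beta=1/(qR)$. Then $\beta\le2^{-D}$ and $\beta^{-40}\le q^{1000qD}$. Consider a $q$-coloring of $K_N$ with $N\ge\beta^{-40}n$. Every set of $R$ vertices contains a monochromatic $K_S$, so double counting gives at least $\binom NS/\binom RS\ge(N/R)^S$ such cliques. One color has at least $(N/R)^S/q\ge(\beta N)^S$ of them, and by Theorem 5 this color contains $H$. ∎

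## Appendix C. Bounds for Particular Classes

Here we prove the results stated in Section 2.3.

**Proof of Proposition 6** The hypothesis gives $a_j\le\min\big(2^j,\ a+(2b/2^j)^\alpha\big)$. Take $\ell=\lceil\log_2b\rceil$ and $d=\lceil a\rceil+1$, so that $a_j\le d$ for $j>\ell$. Then
$$
\sum_{j\le\ell}a_j\le a(\ell+1)+\sum_{j\ge0}\min\big(2^j,(2b/2^j)^\alpha\big).
$$
The last sum consists of two geometric series, which meet where $2^j$ is of order $b^{\alpha/(1+\alpha)}$, so it is $O_\alpha(b^{\alpha/(1+\alpha)})$. To finish, note that $a(\ell+1)\le a^2+(\ell+1)^2$ and $(\ell+1)^2=O_\alpha(b^{\alpha/(1+\alpha)})$. ∎

**Proof of Corollary 7** Consider a subgraph of $H$ with $u$ vertices. Its average degree is at most $2d+2m/u$ in case (i), and at most $6+6g/u$ in case (ii). In case (iii) it is at most $8+(512c/u)^{1/3}$, by the crossing lemma. Apply Proposition 6 with $\alpha=1$, $\alpha=1$, and $\alpha=1/3$, respectively, and then apply Theorem 4. ∎

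**Proof of Proposition 8** Adding one handle to the sphere for each edge of the clique shows that the Euler genus is at most $2\binom t2$. Drawing the clique in convex position shows that the crossing number is at most $\binom t4$. Since $H_{t,n}$ contains $K_t$, we have $r_2(H_{t,n})>2^{t/2}$.

Now take a coloring of $K_M$ with $q-1$ colors and no monochromatic $K_t$. We can take $M=t-1$ if $q=2$, and $M=\lfloor2^{t/2}\rfloor$ if $q\ge3$. Replace each vertex by a set of $n-1$ vertices, and give color $q$ to the edges inside these sets. The first $q-1$ colors contain no $K_t$, and the last color contains no connected graph on $n$ vertices. Hence $r_q(H_{t,n})>M(n-1)$. ∎

Corollary 9 follows from Corollary 7 and from Proposition 8 with $t=\lfloor\sqrt g\rfloor$ or $t=\lfloor c^{1/4}\rfloor$.

## Appendix D. Two Colors

The goal of this appendix is Theorem 10. Throughout, $H$ has $n$ vertices and Euler genus at most $g$, and we set
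$$
h=\lfloor\sqrt{6g}\rfloor+7,\qquad\rho=\frac1{32h},\qquad\sigma=\frac{\rho^{72}}{600}.
$$
A subgraph of $H$ with $u$ vertices has minimum degree at most $\min(u-1,\,6+6g/u)$, so $H$ is $(h-1)$-degenerate.

We first order $H$ so that, outside a small core, each vertex affects only a bounded number of different candidate sets. This is a variant of the arrangeability of Chen and Schelp (1993); counting distinct earlier neighborhoods in this way goes back to Fox and Sudakov (2009).

**Lemma 17** *There are a set $K\subseteq V(H)$ with $|K|\le g$ and an ordering $v_1,v_2,\dots$ of $V(H)\setminus K$ such that the following hold for every $i$, where $B_i:=K\cup\{v_1,\dots,v_i\}$.*

*(i) The vertex $v_i$ has at most $24$ neighbors in $B_{i-1}$.*

*(ii) The neighbors of $v_i$ outside $B_i$ have at most $600$ distinct neighborhoods in $B_i$.*

**Proof** We construct the ordering backwards, deleting one vertex at a time from a set $B$ that initially equals $V(H)$. We stop when $|B|\le g$ and let $K=B$. Suppose that $|B|>g$. A *trace* is a nonempty set that is the neighborhood in $B$ of a deleted vertex. By (i) for the deleted vertices, each trace has at most $24$ elements. Choose one deleted vertex to represent each trace.

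There are at most $|B|$ traces of size one. Suppressing the representatives of the traces of size two gives a simple graph on $B$ of Euler genus at most $g$, so there are at most $3|B|+3g$ such traces. If there are $m$ larger traces, then the bipartite graph between their representatives and $B$ shows that $3m\le2(m+|B|)+2g$, so $m\le2|B|+2g$. In total there are at most $11|B|$ traces.

It follows that at most $(24\cdot11/600)|B|=0.44|B|$ vertices of $B$ lie in more than $600$ traces. Since $H[B]$ has average degree at most $12$, at most $0.48|B|$ of its vertices have degree greater than $24$. Thus some vertex of $B$ is of neither kind, and we delete it next. ∎

Fix a red-blue coloring of a complete graph. We call a vertex set $U$ *balanced* if for each color and each $L\subseteq U$ with $|L|\ge\sigma|U|$, fewer than $\sigma|U|/2$ vertices of $U$ have fewer than $\rho|L|$ neighbors of that color in $L$. The *red density* of $U$ is the number of ordered pairs in $U$ joined by a red edge, divided by $|U|^2$, and similarly for blue. The following lemma is a two-color form of an argument of Graham, Rödl, and Ruciński (2000).

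**Lemma 18** *Let $u\ge4/\sigma$ be an integer, and suppose that no set of size at least $u$ is balanced. For all integers $i,j\ge0$, every set $U$ with $|U|\ge(4/\sigma)^{i+j}u$ contains either a set of size $2^iu$ with red density at most $2^{-i}+4\rho$, or a set of size $2^ju$ with blue density at most $2^{-j}+4\rho$.*

**Proof** We use induction on $i+j$. If $i=0$ or $j=0$, any subset of size $u$ works. Otherwise, since $U$ is not balanced, the definition fails for some set $L$ and some color, which by symmetry we may take to be red. Let $X$ consist of $\lfloor\sigma|U|/2\rfloor$ vertices with fewer than $\rho|L|$ red neighbors in $L$, and let $Y=L\setminus X$. Then $|X|\ge\sigma|U|/4$ and $|Y|\ge|L|/2\ge\sigma|U|/2$, and each vertex of $X$ has at most $2\rho|Y|$ red neighbors in $Y$.

Apply the induction hypothesis to $X$ with the pair $(i-1,j)$. If the blue alternative occurs, we are done. Otherwise we obtain $X'\subseteq X$ of size $2^{i-1}u$ with red density at most $2^{1-i}+4\rho$. At least half of the vertices of $Y$ have at most $4\rho|X'|$ red neighbors in $X'$. Applying the induction hypothesis to these vertices, we are again done, or we obtain a set $Y'$ with the same size and density bound as $X'$. The red density of $X'\cup Y'$ is then at most $\frac12(2^{1-i}+4\rho)+\frac12\cdot4\rho=2^{-i}+4\rho$. ∎

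In a balanced set we can prepare for the core in both colors at once. The proof uses dependent random choice (see Fox and Sudakov, 2011).

**Lemma 19** *Let $M\ge(2/\rho)^2$ be an integer, and let $U$ be a balanced set with $|U|\ge2M^9$. There is a set $Y\subseteq U$ with $|Y|=M$ such that every set of at most $24$ vertices of $Y$ has at least $\rho^{48}|U|$ common red neighbors in $U$, and at least $\rho^{48}|U|$ common blue neighbors in $U$.*

**Proof** Taking $L=U$ in the definition, we see that at least half of the vertices of $U$ have at least $\rho|U|$ neighbors in $U$ of each color. Let $A$ be any set of $m\ge(2/\rho)^6$ such vertices, and fix a color. Let $t$ be the least integer with $\rho^t\le m^{-1/2}$. Choose $t$ vertices of $U$ independently and uniformly, and let $A'$ be their common neighborhood in $A$ in this color. Then $\mathbb E|A'|\ge\rho^tm\ge\rho\sqrt m$.

The expected number of nonempty subsets of $A'$ that have at most $24$ elements and fewer than $\rho^{48}|U|$ common neighbors in $U$ is at most $m^{24}\rho^{48t}\le1$. Deleting one vertex from each of them leaves, for some outcome, at least $\rho\sqrt m-1\ge m^{1/3}$ vertices. We apply this first in red with $m=M^9$, and then in blue to $m=M^3$ of the remaining vertices. ∎

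**Proof of Theorem 10** Take $K$ and the ordering from Lemma 17, and define
$$
M=\max\big(r_2(H[K]),\,(2/\rho)^2\big),\qquad u=\frac{4n}\sigma+2M^9,\qquad i=\lceil\log_2(8h)\rceil .
$$
By Corollary 7(ii) we have $M\le2^{O(\sqrt g)}$. Consider a red-blue coloring of $K_N$, where
$$
N=(4/\sigma)^{2i}u\le g^{O(\log g)}n+2^{O(\sqrt g)} .
$$

First suppose that no set of size at least $u$ is balanced. By Lemma 18 with $j=i$, there is a set $U$ of size at least $8hu$ in which one color, say red, has density at most $1/(4h)$. At least half of the vertices of $U$ have at most $|U|/(2h)$ red neighbors in $U$. We embed $H$ in blue into these vertices, following an order in which each vertex of $H$ has at most $h-1$ earlier neighbors. At each step the number of valid choices is more than
$$
\frac{|U|}2-(h-1)\frac{|U|}{2h}-n\ge4u-n>0 ,
$$
so the embedding succeeds.

Now suppose that $U$ is balanced and $|U|\ge u$, and let $Y$ be as in Lemma 19. Since $|Y|\ge r_2(H[K])$, the set $Y$ contains a monochromatic copy of $H[K]$, say in red. We extend this copy to $v_1,v_2,\dots$ in order. For an unembedded vertex $v$, let $L(v)$ be the common red neighborhood in $U$ of the images of its embedded neighbors. We maintain the bound
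$$
|L(v)|\ge\rho^{48+e(v)}|U| ,
$$
where $e(v)\le24$ is the number of embedded neighbors of $v$ outside $K$. It holds initially by the choice of $Y$ and Lemma 17(i).

When we come to a vertex $v$, Lemma 17(ii) shows that there are at most $600$ distinct sets $L(v')$ among its unembedded neighbors $v'$. Each of them has size at least $\rho^{72}|U|\ge\sigma|U|$. Because $U$ is balanced, at most $300\sigma|U|=\rho^{72}|U|/2$ vertices of $U$ have red neighborhoods covering less than a $\rho$ fraction of one of these sets. Fewer than $n\le\rho^{72}|U|/2$ vertices have been used, while $|L(v)|\ge\rho^{72}|U|$. Hence $v$ has an unused image in $L(v)$ that maintains the bound, and we obtain a red copy of $H$. ∎

## References

M. Ajtai, V. Chvátal, M. M. Newborn, and E. Szemerédi. Crossing-free subgraphs. *Ann. Discrete Math.*, 12:9–12, 1982.

S. A. Burr and P. Erdős. On the magnitude of generalized Ramsey numbers for graphs. In *Infinite and Finite Sets, Vol. 1*, Colloq. Math. Soc. János Bolyai 10. North-Holland, 1975.

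G. Chen and R. H. Schelp. Graphs with linearly bounded Ramsey numbers. *J. Combin. Theory Ser. B*, 57:138–149, 1993.

W. Chen and Q. Lin. Ramsey numbers of degenerate graphs: a single-exponential bound. Preprint, arXiv:2612.04043, 2026.

D. Conlon, J. Fox, and B. Sudakov. Recent developments in graph Ramsey theory. In *Surveys in Combinatorics 2015*, pages 49–118. Cambridge University Press, 2015.

N. Draganić and B. Sudakov. Ramsey numbers of sparse graphs: the power of many cliques. Preprint, arXiv:2612.02430, 2026.

P. Erdős. Some remarks on the theory of graphs. *Bull. Amer. Math. Soc.*, 53:292–294, 1947.

P. Erdős and G. Szekeres. A combinatorial problem in geometry. *Compositio Math.*, 2:463–470, 1935.

J. Fox and B. Sudakov. Two remarks on the Burr–Erdős conjecture. *European J. Combin.*, 30:1630–1645, 2009.

J. Fox and B. Sudakov. Dependent random choice. *Random Structures Algorithms*, 38:68–99, 2011.

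R. L. Graham, V. Rödl, and A. Ruciński. On graphs with linear Ramsey numbers. *J. Graph Theory*, 35:176–192, 2000.

C. Lee. Ramsey numbers of degenerate graphs. *Ann. of Math.*, 185:791–829, 2017.

F. T. Leighton. *Complexity Issues in VLSI*. MIT Press, 1983.

B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

V. Rödl and R. Thomas. Arrangeability and clique subdivisions. In *The Mathematics of Paul Erdős II*, pages 236–239. Springer, 1997.

B. Sudakov. A conjecture of Erdős on graph Ramsey numbers. *Adv. Math.*, 227:601–609, 2011.
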